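\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\mc{\mathscr}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Prime Configurations and Unique Factorization of Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration is a partition of the tuples of a set that respects equalities and
substitutions of coordinates. We prove that every configuration with finitely many
classes of pairs factors uniquely into primes. The set may be infinite, and no
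connectivity or regularity is assumed. It follows that every permutation group of
finite rank is uniquely a product of groups that are indecomposable in the product
action. Hence molecular species form a free commutative monoid under the arithmetic
product, and virtual species form a unique factorization domain. It also follows that
the Krull--Schmidt theorem holds for all coherent configurations, which answers a
question of Chen and Ponomarenko. We extend Sabidussi's theorem on automorphism groups
to thick configurations, and we count the primes.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph factors in only one way into graphs that are prime for the Cartesian
product, and its automorphism group can be read off from the factors. These two theorems
of Sabidussi~\cite{sabidussi} underlie Li's enumeration of prime graphs~\cite{li}, in
which the Cartesian product is modeled by the arithmetic product of species of Maia and
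M\'endez~\cite{arith}. The arithmetic product is defined for all species, so one may ask
for a factorization theorem that does not depend on graphs. For molecular species, the
question is whether a permutation group determines its indecomposable factors in the
product action. The analogous fact for the action on a disjoint union is Yeh's
theorem~\cite{yeh} (see also~\cite{changjefferson}), on which the algebra of virtual
species rests. The product action is harder for two reasons. The decomposition itself is
not unique, as the trivial group on four points and the regular Klein four-group show.
Also, an intransitive group resembles a disconnected graph, and for disconnected graphs
unique factorization is false~\cite{handbook}.

We answer the question for a much larger class of objects. A \emph{configuration}
(Definition~\ref{dfn-config}) is a coloring of the tuples of a set, compatible with
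equalities and substitutions, in which the names of the colors are disregarded. Every
graph, every relational structure and every permutation group defines one. Our main
result (Theorem~\ref{thm-main}) is that \emph{every configuration with finitely many
colors on pairs is a product of primes, and the primes are unique up to order and
isomorphism}. In particular this holds for every finite configuration.

Three consequences follow. First, unique factorization in the product action holds for
all permutation groups with finitely many orbits on pairs (Theorem~\ref{thm-groups}).
These include all finite groups and all oligomorphic groups, whose product action was
studied by Cameron, Gewurz and Merola~\cite{cgm}. Second, virtual species under the
arithmetic product form a ring of formal power series in the prime molecular species,
and this ring is a unique factorization domain (Theorem~\ref{thm-ring}). Third, the
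Krull--Schmidt theorem holds for the tensor product of arbitrary coherent configurations
(Theorem~\ref{thm-coherent}). This was proved in the commutative case by Ferguson and
Turull~\cite{ft} (see also Zieschang~\cite{zieschang}), in the homogeneous case by
Xu~\cite{xu}, and in the thick case by Chen and Ponomarenko~\cite{cp}, who left the
general case open. For thick configurations we also obtain the analogue of Sabidussi's
second theorem (Theorem~\ref{thm-thick}). Li's formulas for unlabeled primes therefore
extend to all finite configurations, and those for labeled primes to the thick ones
(Theorems~\ref{thm-unlabeled} and~\ref{thm-labeled}).

The proof isolates the partial symmetries of a configuration that allow its
decompositions to differ. We call them \emph{shifts}. We show that two decompositions
are compatible up to shifts (Proposition~\ref{prop-four}), by an argument that descends
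from those of Chang, J\'onsson and Tarski~\cite{cjt} and McKenzie~\cite{mckenzie} for
connected reflexive relations. A prime that consists of shifts alone is either a set of
prime size or a finite group. For sets we use a form of Gauss's lemma, as is done for the
complete factors of a strong product of graphs~\cite{handbook}. For groups we use
Fitting's lemma, as in the classical Krull--Schmidt theorem. The argument is organized
around a form of the exchange property of Crawley and J\'onsson~\cite{cj}.

Chen and Ponomarenko also find the factors of a thick coherent configuration in
polynomial time. We do not know whether this can be done for all finite configurations.

\subsection{Species and Permutation Groups}

We use the language of species as in~\cite{species-book}. The molecular species on $n$
points are the quotients $X^n/G$ for subgroups $G$ of $\mathfrak{S}_n$, and two of them
are isomorphic exactly when the subgroups are conjugate. A \emph{virtual species} is a
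formal sum of molecular species with arbitrary integer coefficients. All species below
have no structures on the empty set.

If $G$ acts on $\Omega$ and $H$ acts on $\Omega'$, then $G\times H$ acts coordinatewise
on $\Omega\times\Omega'$. This is the \emph{product action}. The \emph{arithmetic
product}~\cite{arith} is the bilinear operation with unit $X$ given by
\begin{equation}\label{eq-arith}
  \frac{X^m}{G}\boxdot\frac{X^n}{H}=\frac{X^{mn}}{G\times H}.
\end{equation}
A permutation group on more than one point is \emph{prime} if it is not permutation
isomorphic to the product action of two groups, each on more than one point. We then also
call its molecular species prime. We write $G^{\mathfrak{S}_k}$ for the wreath product of
$G$ with $\mathfrak{S}_k$ acting on $\Omega^k$.

Let $F$ be a species with no structures on one point. A structure of the
\emph{exponential composition} $\mc{E}\langle F\rangle$ on a set $U$ consists of a set of
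partitions $\{\pi_1,\dots,\pi_k\}$ of $U$ such that the natural map
$U\to\pi_1\times\cdots\times\pi_k$ is bijective, together with an $F$-structure on the
set of blocks of each $\pi_i$. Put $\mathfrak{D}(F)=\sum_{n\ge1}|F[n]|/(n!\,n^s)$.
Li~\cite{li} introduced $\mc{E}\langle F\rangle$ and proved that
\begin{equation}\label{eq-li}
  \mathfrak{D}(\mc{E}\langle F\rangle)=\exp\mathfrak{D}(F).
\end{equation}

\section{Configurations and Shifts}

\subsection{Product of Configurations}

Fix a set $I$, finite or infinite, with at least two elements, and call one of its
elements $1$. A \emph{tuple} in a set $A$ is a map $u:I\to A$, with entries $u_i$. For
finite $I$ and $A$, the following notion is that of Babai~\cite{babai}.

\begin{dfn}\label{dfn-config}
A \emph{configuration} is a nonempty set $A$ with an equivalence relation $\sim$ on $A^I$
such that, whenever $u\sim v$,
\begin{enumerate}
\item[(C1)] $u\circ\sigma\sim v\circ\sigma$ for every map $\sigma:I\to I$;
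\item[(C2)] $u_i=u_j$ implies $v_i=v_j$.
\end{enumerate}
A map $\varphi$ between configurations is a \emph{morphism} if $u\sim v$ implies
$\varphi u\sim\varphi v$. An \emph{isomorphism} is a bijective morphism whose inverse is
a morphism, and $\aut(A)$ is the group of isomorphisms from $A$ to itself.
\end{dfn}

Each nonempty subset of a configuration is a configuration under the restricted relation.
We identify a pair $(x,y)$ with the tuple that has $x$ in position $1$ and $y$ elsewhere,
and a point with the corresponding constant tuple. The equivalence classes of pairs are
the \emph{colors}, their number is the \emph{rank}, and the equivalence classes of points
are the \emph{fibers}. By (C1), $u\sim v$ implies $(u_i,u_j)\sim(v_i,v_j)$ and
$u_i\sim v_i$ for all $i,j$. In particular $(x,y)\sim(x',y')$ implies $(y,x)\sim(y',x')$.

\begin{exa}\label{exa-config}
(a) In any relational structure, declare two tuples equivalent if they satisfy the same
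atomic formulas, including equalities. For a graph and $|I|=2$, this sorts the pairs into
equal, adjacent and nonadjacent ones.

(b) If $G\le\Sym(\Omega)$, the orbits of $G$ on $\Omega^I$ form the \emph{orbit
configuration} of $G$. Its rank is the number of orbits of $G$ on pairs.

(c) The \emph{discrete} configuration $[m]$ is the orbit configuration of the trivial
group on $m$ points. The \emph{regular} configuration of a group $G$ is the set $G$, with
$u\sim v$ if there is $k\in G$ such that $v_i=ku_i$ for all $i$.
\end{exa}

\begin{dfn}\label{dfn-product}
The \emph{product} $B\times C$ of two configurations is the product of the sets, with
$(u,u')\sim(v,v')$ if $u\sim v$ and $u'\sim v'$. A configuration is \emph{trivial} if it
has one point. It is \emph{prime} if it is nontrivial and not isomorphic to a product of
two nontrivial configurations.
\end{dfn}

The product is commutative and associative up to isomorphism. Its colors and fibers are
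the products of those of the factors, so the rank is multiplicative. The projections are
morphisms, and so is $b\mapsto(b,c)$ for each fixed $c$. The product of the
configurations of two graphs has at most nine colors. The Cartesian, direct and strong
products of the graphs arise by declaring some of these colors to be edges.

A permutation $\sigma$ of a configuration is \emph{color-preserving} if $\sigma u\sim u$
for every tuple $u$. General automorphisms are allowed to permute the classes.

\begin{lem}\label{lem-preserving}
The color-preserving permutations of $D\times E$ are the maps $\sigma_D\times\sigma_E$,
where $\sigma_D$ and $\sigma_E$ are color-preserving permutations of $D$ and $E$.
\end{lem}

\begin{proof}
Let $\sigma$ be color-preserving. If $a$ and $a'$ have the same $D$-coordinate, then so
do $\sigma a$ and $\sigma a'$, by $(a,a')\sim(\sigma a,\sigma a')$ and (C2) in $D$. The
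same holds for $E$. Hence $\sigma=\sigma_D\times\sigma_E$, and such a map is
color-preserving exactly when both of its components are.
\end{proof}

\subsection{Shifts}

Let $\varphi:\Delta\to\Delta'$ be a bijection between two fibers, let $J\subseteq I$, and
let $u$ be a tuple with $u_j\in\Delta$ for $j\in J$. We write $u^{\varphi,J}$ for the
tuple obtained by applying $\varphi$ to the entries in the positions $J$ only.

\begin{dfn}\label{dfn-shift}
The bijection $\varphi$ is a \emph{shift} if
$$u\sim v\iff u^{\varphi,J}\sim v^{\varphi,J}$$
for every $J\subseteq I$ and all tuples $u,v$ whose entries in the positions $J$ lie in
$\Delta$. Two points are \emph{parallel} if a shift maps one to the other. A
configuration is \emph{thin} if any two of its points are parallel, and \emph{thick} if
no two distinct points are parallel.
\end{dfn}

Identity maps of fibers are shifts, and so are inverses and composites of shifts. Thus
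parallelism is an equivalence relation.

\begin{lem}\label{lem-shift}
\begin{enumerate}
\item[(i)] The graph of a shift is a color. So two shifts that agree at one point are
equal, and a configuration of finite rank has finitely many shifts.
\item[(ii)] The shifts of $B\times C$ are the products of a shift of $B$ and a shift of
$C$. So its parallel classes are the products of those of $B$ and $C$.
\item[(iii)] Suppose that $A$ has finitely many shifts. For each $i\in I$ let $\varphi_i$
be a shift defined at $u_i$ and $v_i$. Then $u\sim v$ if and only if
$(\varphi_iu_i)_{i\in I}\sim(\varphi_iv_i)_{i\in I}$.
\item[(iv)] Each parallel class is a thin configuration.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varphi:\Delta\to\Delta'$ be a shift and let $x,x'\in\Delta$. Applying $\varphi$
to $(x,x)\sim(x',x')$ in the positions $I\setminus\{1\}$ gives
$(x,\varphi x)\sim(x',\varphi x')$. Conversely, suppose $(x,\varphi x)\sim(z,y)$. Then
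$z\in\Delta$, $y\in\Delta'$ and $(x,x)\sim(z,\varphi^{-1}y)$. So $y=\varphi z$ by (C2).

(ii) A product of shifts is clearly a shift. By (i), the graph of a shift of $B\times C$
is a product of two colors, so the shift is a product $\varphi\times\psi$ of bijections
between fibers. Apply the definition to tuples $(u,w)$ and $(v,w)$ with the same constant
second component. This shows that $\varphi$ is a shift, and the same argument applies
to $\psi$.

(iii) Apply the finitely many shifts one after another, each in the set of positions
where it occurs.

(iv) The fibers of a parallel class $Z$ are its nonempty intersections with the fibers of
$A$, and the shifts of $A$ that are defined on them restrict to shifts of $Z$.
\end{proof}

\begin{exa}\label{exa-shift}
In the orbit configuration of $G\le\Sym(\Omega)$, the shifts are the $G$-equivariant
bijections between orbits. Indeed, such bijections satisfy Definition~\ref{dfn-shift},
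and every shift is equivariant by Lemma~\ref{lem-shift}(i). So there are finitely many
shifts exactly when $G$ has finitely many orbits and a finite centralizer in
$\Sym(\Omega)$. The configuration is thick exactly when this centralizer is trivial.
Discrete and regular configurations are thin.
\end{exa}

\section{Unique Factorization of Configurations}

\begin{thm}[Unique Factorization]\label{thm-main}
Every configuration of finite rank is isomorphic to a product of finitely many primes,
and these primes are unique up to order and isomorphism. More generally, a configuration
with finitely many shifts has at most one such factorization.
\end{thm}

The proof is completed in Section~\ref{sec-proof}. \emph{Throughout this section all
configurations have finitely many shifts.} By Lemma~\ref{lem-shift}(ii), this condition
passes to products and to factors, as do thinness and thickness. It implies that there
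are finitely many fibers and that the parallel classes are finite. In particular, thin
configurations are finite.

\begin{dfn}\label{dfn-exchange}
A configuration $C$ has the \emph{exchange property} if $B\times C\cong D\times E$ always
implies, after $D$ and $E$ are interchanged if necessary, that there is a configuration
$D'$ with
$$D\cong D'\times C\qquad\text{and}\qquad B\cong D'\times E.$$
\end{dfn}

We will show that every prime has the exchange property, beginning with the thin ones.

\subsection{Thin Primes}

Call two fibers \emph{linked} if a shift maps one to the other. This is an equivalence
relation on the fibers. The \emph{content} $\cont(A)$ is the greatest common divisor of
the numbers of fibers in the classes of linked fibers. By Lemma~\ref{lem-shift}(ii), the
classes of a product are the products of classes, so
\begin{equation}\label{eq-content}
  \cont(D\times E)=\cont(D)\cont(E).
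\end{equation}

\begin{lem}\label{lem-content}
If $m$ divides $\cont(A)$, then $A\cong A'\times[m]$ for a configuration $A'$ that is
unique up to isomorphism.
\end{lem}

\begin{proof}
By an \emph{$m$-part} of $A$ we mean a union of fibers that contains exactly a fraction
$1/m$ of the fibers in each class. Let $A'$ be an $m$-part. Choose injections
$\varphi_1,\dots,\varphi_m:A'\to A$ whose images partition $A$, each of which restricts
to a shift on every fiber of $A'$. Then $(x,t)\mapsto\varphi_t(x)$ is a bijection
$A'\times[m]\to A$. It is a morphism by Lemma~\ref{lem-shift}(iii). Suppose that the
images of two tuples $(u,t)$ and $(v,t')$ are equivalent. Then $\varphi_{t_i}(u_i)$ and
$\varphi_{t'_i}(v_i)$ lie in the same fiber for each $i$. So $t=t'$, and $u_i$ and $v_i$
lie in the same fiber. Hence $u\sim v$ by Lemma~\ref{lem-shift}(iii), and the bijection
is an isomorphism.

Any two $m$-parts are related by a bijection that restricts to a shift on every fiber.
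For the same reason, such a bijection is an isomorphism. If $A=B\times[m]$, then
$B\times\{1\}$ is an $m$-part. This proves uniqueness.
\end{proof}

\begin{lem}\label{lem-classify}
A thin prime is isomorphic either to $[p]$ for a prime number $p$, or to the regular
configuration of a directly indecomposable finite group.
\end{lem}

\begin{proof}
Let $C$ be a thin prime with $m$ fibers. They are all linked, so $\cont(C)=m$. If $m>1$,
then $C\cong[m]$ by Lemma~\ref{lem-content}, and $m$ is a prime number because
$[ab]\cong[a]\times[b]$.

Let $m=1$. By Lemma~\ref{lem-shift}(i), the shifts form a group $G$ that acts regularly
on $C$. Identify $C$ with $G$ so that the shifts are the right multiplications. By
Lemma~\ref{lem-shift}(iii), $u\sim v$ holds exactly when $(v_iu_i^{-1})_{i\in I}$ is
equivalent to the constant tuple $1$. By (C2), and because there is only one fiber, this
means that $v_iu_i^{-1}$ does not depend on $i$. So $C$ is the regular configuration of
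$G$. A direct decomposition of $G$ would decompose $C$.
\end{proof}

\begin{prop}\label{prop-thinprime}
Every thin prime has the exchange property.
\end{prop}

\begin{proof}
Suppose first that $B\times[p]\cong D\times E$. By~\eqref{eq-content} we may assume that
$p$ divides $\cont(D)$. Lemma~\ref{lem-content} gives $D\cong D'\times[p]$, and its
uniqueness statement then gives $B\cong D'\times E$.

Now let $A=B\times G=D\times E$, where $G$ is the regular configuration of an
indecomposable finite group. Let $h:D\times E\to G$ be the projection to $G$. It is a
morphism.

\smallskip
\emph{Step 1: separating the variables of $h$.}
Choose one point in each fiber of $D$ and of $E$. Write $d^*$ and $e^*$ for the chosen
points in the fibers of $d\in D$ and $e\in E$. For all $e,e'\in E$ we have
$$\bigl((d^*,e),(d^*,e')\bigr)\sim\bigl((d,e),(d,e')\bigr).$$
Applying $h$, we see that $\varphi(d)=h(d,e)h(d^*,e)^{-1}$ does not depend on $e$.
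Likewise $\psi(e)=h(d,e)h(d,e^*)^{-1}$ does not depend on $d$. Therefore
$$h(d,e)=\varphi(d)\psi(e)h(d^*,e^*)=\psi(e)\varphi(d)h(d^*,e^*).$$
So every element of $\varphi(D)$ commutes with every element of $\psi(E)$.

The element $h(d^*,e^*)$ depends only on the fiber of the point $(d,e)=(b,x)$. Since $G$
has one fiber, it is a function $z(b)$ that is constant on the fibers of $B$. The map
$(b,x)\mapsto(b,xz(b)^{-1})$ is therefore an automorphism of $B\times G$. Composing the
identification $A=B\times G$ with it, we may assume that
$$h(d,e)=\varphi(d)\psi(e).$$
Fix two of the chosen points, $d_0\in D$ and $e_0\in E$. Then $\varphi(d_0)=\psi(e_0)=1$,
so $\varphi=h(\,\cdot\,,e_0)$ and $\psi=h(d_0,\,\cdot\,)$ are morphisms.

\smallskip
\emph{Step 2: Fitting's lemma.}
The group $G$ acts on $A$ by the color-preserving permutations $c(b,x)=(b,cx)$. By
Lemma~\ref{lem-preserving}, it acts by color-preserving permutations on $D$ and on $E$,
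with $c(d,e)=(cd,ce)$. Put $f(c)=\varphi(cd_0)$ and $g(c)=\psi(ce_0)$. Applying $\varphi$
to $(d_0,d)\sim(cd_0,cd)$, and arguing in the same way in $E$, we get
\begin{equation}\label{eq-equivariant}
  \varphi(cd)=f(c)\varphi(d),\qquad\psi(ce)=g(c)\psi(e).
\end{equation}
So $f$ and $g$ are endomorphisms of the group $G$ with commuting images. Evaluating $h$
at $c(d_0,e_0)$ gives $c=f(c)g(c)$. It follows that
$$cf(x)c^{-1}=f(c)f(x)f(c)^{-1}=f(cxc^{-1}),$$
so $f$ commutes with the inner automorphisms. For such an endomorphism of a finite group,
Fitting's lemma~\cite[Section~3.3]{robinson} states that $G=\ker f^n\times\im f^n$ for
large $n$. Hence $f$ is bijective or nilpotent. If $f$ is nilpotent, then $g$ is
injective, because $g(c)=1$ implies $c=f(c)$. Interchanging $D$ and $E$ if necessary, we
may assume that $f$ is an automorphism.

Then $\varphi(D)=G$, so $\psi(E)$ lies in the center of $G$. Let $D'=\varphi^{-1}(1)$.
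By~\eqref{eq-equivariant}, $G$ acts freely on $D$, and each orbit meets $D'$ exactly
once.

\smallskip
\emph{Step 3: $D\cong D'\times G$.}
The map $D'\times G\to D$ given by $(d,c)\mapsto cd$ is bijective. Let $u,v$ be tuples in
$D'$, let $c,c'$ be tuples in $G$, and write $cu$ for $(c_iu_i)_{i\in I}$. We must show
that $cu\sim c'v$ exactly when $u\sim v$ and $c\sim c'$. If $cu\sim c'v$, then applying
$\varphi$ and $f^{-1}$ gives $c\sim c'$. So in both directions we may assume that $c'=kc$
for some $k\in G$. Then $c'v\sim cv$, since $k$ is color-preserving.

The map $h$ is $1$ on $D'\times\{e_0\}$. Hence $(u,e_0)=(b,1)$ and $(v,e_0)=(b',1)$ for
some tuples $b,b'$ in $B$. Consequently $(cu,ce_0)=(b,c)$ and $(cv,ce_0)=(b',c)$. Thus
$$u\sim v\iff b\sim b'\iff cu\sim cv,$$
as required.

\smallskip
\emph{Step 4: $B\cong D'\times E$.}
Each orbit $\{b\}\times G$ meets $D'\times E$ exactly once. So the projection
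$D'\times E\to B$ is a bijective morphism. Let $(b,x)$ and $(b',x')$ be tuples in
$D'\times E$, written in the coordinates of $B\times G$, and suppose that $b\sim b'$. The
entries of $x$ and $x'$ lie in $\psi(E)$, so they are central. Since
$(b_i,1)=x_i^{-1}(b_i,x_i)$, the map $\varphi$ takes the value $f(x_i^{-1})$ on the
$D$-coordinate of $(b_i,1)$. The same holds for $b'$ and $x'$. From $(b,1)\sim(b',1)$ we
therefore obtain $k\in G$ with $(x'_i)^{-1}=kx_i^{-1}$ for all $i$. As $x_i$ is central,
$x'_i=k^{-1}x_i$. Hence $(b,x)\sim(b',x')$, and the projection is an isomorphism.
\end{proof}

\begin{lem}\label{lem-thin}
Let $Z$ be thin.
\begin{enumerate}
\item[(i)] If $Y\times Z\cong Y'\times Z$, then $Y\cong Y'$.
\item[(ii)] If $Y\times Z\cong W_1\times W_2$, then there are decompositions
$Y\cong Y_1\times Y_2$ and $Z\cong Z_1\times Z_2$ with $W_i\cong Y_i\times Z_i$ for
$i=1,2$.
\end{enumerate}
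\end{lem}

\begin{proof}
Since $Z$ is finite, it is a product of thin primes. Part (ii) follows by applying
Proposition~\ref{prop-thinprime} to these one at a time. In part (i) we may assume that
$Z$ is prime. By the exchange property there are two cases. In the first, $Y$ and $Y'$
are both isomorphic to $D'\times Z$ for some $D'$. In the second, $Z\cong E'\times Z$ and
$Y\cong Y'\times E'$ for some $E'$. Then $E'$ is trivial because $Z$ is finite.
\end{proof}

\subsection{Comparing Two Decompositions}\label{sec-compare}

In this subsection $A=B\times C=D\times E$, so that each point of $A$ has a coordinate in
each of the four factors. A subset of $A$ is a \emph{$P$-cylinder} if membership in it
depends only on the $P$-coordinate. For $P\in\{B,C\}$ and $Q\in\{D,E\}$, call a subset
\emph{$PQ$-closed} if it is a $P$-cylinder, a $Q$-cylinder and a union of parallel
classes. Complements and arbitrary intersections of $PQ$-closed sets are $PQ$-closed. Fix
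a point $o\in A$, and let $K_{PQ}$ be the smallest $PQ$-closed set that contains $o$.

\begin{prop}\label{prop-four}
The intersection $K_{BD}\cap K_{BE}\cap K_{CD}\cap K_{CE}$ is the parallel class of $o$.
\end{prop}

The proof uses a family of subsets that is defined in every configuration. Let
$J\subseteq I$, and let $p=(x,u,v)$ consist of a point and two tuples. The \emph{test
set} $S_J(p)$ is the set of points $w$ for which there exist tuples $u'\sim v'$ such that
\begin{align*}
  &u'_i=u_i\ \text{ and }\ v'_i=v_i &&\text{for } i\notin J,\\
  &(u_j,u'_j)\sim(x,w)\sim(v_j,v'_j) &&\text{for } j\in J.
\end{align*}
We call $u'$ and $v'$ \emph{witnesses} for $w$. Test sets have four properties.
\begin{enumerate}
\item[(T1)] In a product, $S_J(p)$ is the product of the test sets of the two components
of $p$. This holds because all the conditions are coordinatewise.
\item[(T2)] If $x$ and all entries of $u$ and $v$ are the same point, then $S_J(p)$
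contains every point $w$. Take $u'=v'$ with $w$ in the positions $J$.
\item[(T3)] $S_J(p)$ is a union of parallel classes. If $\varphi$ is a shift defined at
$w$, then applying $\varphi$ in the positions $J$ turns witnesses for $w$ into witnesses
for $\varphi w$.
\item[(T4)] $x\in S_J(x,u,v)$ if and only if $u\sim v$ and $u_j\sim x$ for all $j\in J$.
Indeed, for $w=x$ condition (C2) forces $u'=u$ and $v'=v$.
\end{enumerate}

\begin{lem}\label{lem-test}
Two points that lie in exactly the same test sets are parallel.
\end{lem}

\begin{proof}
Let $x$ and $y$ be such points, and let $\Delta$ and $\Delta'$ be their fibers. Let
$x'\in\Delta$, and let $u$ be the constant tuple $x'$. By (T4), the set $S_I(x,u,u)$
contains $x$. So it contains $y$, and hence $(x',y')\sim(x,y)$ for some $y'$.

Suppose that also $(x',y'')\sim(x,y)$. Put $u=(y',y')$ and $v=(y',y'')$. Then
$x\in S_I(y,u,v)$, with both witnesses equal to the constant tuple $x'$. Hence
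$y\in S_I(y,u,v)$, and (T4) gives $u\sim v$. So $y'=y''$ by (C2).

Thus the color of $(x,y)$ is the graph of a map $\varphi:\Delta\to\Delta'$. By symmetry
in $x$ and $y$, this map is a bijection. Now let $u\sim v$ be tuples whose entries in the
positions $J$ lie in $\Delta$. By (T4), $S_J(x,u,v)$ contains $x$, so it contains $y$.
The only possible witnesses for $y$ are $u^{\varphi,J}$ and $v^{\varphi,J}$, so these
tuples are equivalent. The same argument for $\varphi^{-1}$ gives the converse. Hence
$\varphi$ is a shift, and $\varphi x=y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-four}]
The intersection contains the parallel class of $o$ by definition. Let $y$ be a point of
the intersection. For each of the four pairs $PQ$, every $PQ$-closed set contains both
$o$ and $y$ or neither. By Lemma~\ref{lem-test}, it suffices to show that each nonempty
test set $S_J(p)$ is an intersection of such sets.

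We omit the index $J$. Let $p^B$ be obtained from $p$ by replacing the $C$-coordinate of
every entry with that of $o$. Define $p^C$, $p^D$ and $p^E$ in the same way. By (T1) and
(T2), for every $p$ and each of the four factors $P$, the set $S(p^P)$ is a $P$-cylinder,
and
$$S(p)=S(p^B)\cap S(p^C)=S(p^D)\cap S(p^E).$$
Hence $S(p)$ is the intersection of the four sets $T_{PQ}=S\bigl((p^P)^Q\bigr)$, for
$P\in\{B,C\}$ and $Q\in\{D,E\}$.

The set $T_{PQ}$ is a $Q$-cylinder, and by (T3) it is a union of parallel classes. By
(T1) it is the product of a subset of $B$ and a subset of $C$. It contains $S(p^P)$,
which is a nonempty $P$-cylinder. A product set that contains a nonempty $P$-cylinder is
itself a $P$-cylinder. So $T_{PQ}$ is $PQ$-closed.
\end{proof}

For each of the four factors $P$, let $P_0\subseteq P$ be the parallel class of the
$P$-coordinate of $o$. It is thin by Lemma~\ref{lem-shift}(iv). The parallel class of $o$
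is $B_0\times C_0=D_0\times E_0$. Now $K_{BD}\cap K_{BE}$ is a $B$-cylinder and
$K_{CD}\cap K_{CE}$ is a $C$-cylinder, and by Proposition~\ref{prop-four} they intersect
in $B_0\times C_0$. This determines both of them. The same reasoning applies to $D$ and
$E$, so we have
\begin{equation}\label{eq-slices}
\begin{aligned}
  K_{BD}\cap K_{BE}&=B_0\times C, &\qquad K_{CD}\cap K_{CE}&=B\times C_0,\\
  K_{BD}\cap K_{CD}&=D_0\times E, &\qquad K_{BE}\cap K_{CE}&=D\times E_0.
\end{aligned}
\end{equation}

\begin{prop}\label{prop-nonthin}
Let $C$ be a prime that is not thin. After $D$ and $E$ are interchanged if necessary,
$K_{CE}=A$, and there is a configuration $D'$ with $D\cong D'\times C$ and
$B\cong D'\times E$.
\end{prop}

\begin{proof}
Write $K_{BD}=D_1\times E$ and $K_{BE}=D\times E_1$. By~\eqref{eq-slices},
$$B_0\times C=D_1\times E_1.$$
Apply Lemma~\ref{lem-thin}(ii) with $Z=B_0$. Since $C$ is prime, one of $D_1$ and $E_1$
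is isomorphic to a factor of $B_0$, and hence is thin. We may assume that $E_1$ is thin.

By Lemma~\ref{lem-shift}(ii), two points of $B_0\times C$ are parallel in $B_0\times C$
exactly when their $C$-coordinates are parallel. This happens exactly when they are
parallel in $A$. Let $o_E$ be the $E$-coordinate of $o$. Since $E_1$ is thin, each point
$(d,e)\in D_1\times E_1$ is parallel to $(d,o_E)$ in $D_1\times E_1$, and therefore in
$A$. The point $(d,o_E)$ lies in $K_{CE}$, so $(d,e)$ does too. Thus the $C$-cylinder
$K_{CE}$ contains $B_0\times C$, which gives $K_{CE}=A$.

Write $K_{BE}=B_1\times C$ and $K_{CD}=D_2\times E$. Since $K_{CE}=A$, the two equations
on the right of~\eqref{eq-slices} and their intersection become
\begin{equation}\label{eq-three}
  B_1\times C=D\times E_0,\qquad
  B\times C_0=D_2\times E,\qquad
  B_1\times C_0=D_2\times E_0.
\end{equation}
The first two show that $B_1$ and $D_2$ have finitely many shifts.

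Apply Lemma~\ref{lem-thin}(ii) to the first equation, with $Z=E_0$. Since $C$ has no
nontrivial thin factor, we obtain $D'$ with
$$D\cong D'\times C,\qquad B_1\cong D'\times E_0.$$
Substituting in the third equation and canceling $E_0$ by Lemma~\ref{lem-thin}(i) gives
$D_2\cong D'\times C_0$. Substituting this in the second equation and canceling $C_0$
gives $B\cong D'\times E$.
\end{proof}

\subsection{The Factorization Theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The rank is multiplicative, and by (C2) a nontrivial configuration has rank at least $2$.
So a configuration of finite rank is a product of finitely many primes. It has finitely
many shifts by Lemma~\ref{lem-shift}(i), so only the last assertion remains.

By Propositions~\ref{prop-thinprime} and~\ref{prop-nonthin}, every prime $C$ has the
exchange property. Induction on $s$ shows that if
$B\times C\cong Q_1\times\cdots\times Q_s$, then for some $j$ and some $Q'$ we have
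$$Q_j\cong Q'\times C,\qquad B\cong Q'\times\prod_{i\ne j}Q_i.$$
If $Q_j$ is prime, then $Q'$ is trivial. Now suppose that
$P_1\times\cdots\times P_r\cong Q_1\times\cdots\times Q_s$ with all factors prime. Taking
$C=P_r$, we find $j$ such that $P_r\cong Q_j$ and
$P_1\times\cdots\times P_{r-1}\cong\prod_{i\ne j}Q_i$. Induction on $r$ completes the
proof.
\end{proof}

\begin{rem}
Condition (C2) cannot be omitted. Given a partition of a finite set, call two tuples
equivalent if their corresponding entries lie in the same blocks. This satisfies (C1),
and products multiply the block sizes. Describing a partition by its block sizes, we have
the classical identity
$$\{1,2,4\}\times\{1,8\}\cong\{1,2\}\times\{1,4,16\}.$$
All four factors are indecomposable, since each has a prime number of blocks and a block
of size one.

The finiteness of the set of shifts cannot be omitted either, even when there is only one
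fiber. J\'onsson~\cite{jonsson} found a torsion-free abelian group with two
nonisomorphic decompositions into finitely many indecomposable summands. By
Lemma~\ref{lem-groups} below, its regular configuration, for infinite $I$, has two
different prime factorizations.
\end{rem}

\subsection{Automorphism Groups of Thick Configurations}

For a thick configuration, the decomposition itself is unique. For thick coherent
configurations this is due to Chen and Ponomarenko~\cite{cp}.

\begin{thm}\label{thm-thick}
Let $A=P_1\times\cdots\times P_r=Q_1\times\cdots\times Q_s$ be thick, with all factors
prime. Then $r=s$, and after renumbering, the projections to $P_i$ and to $Q_i$ induce
the same partition of $A$. Consequently, if $P_1,\dots,P_k$ are pairwise nonisomorphic
thick primes, then
$$\aut\bigl(P_1^{s_1}\times\cdots\times P_k^{s_k}\bigr)
  =\prod_{i=1}^k\aut(P_i)^{\mathfrak{S}_{s_i}}.$$
\end{thm}

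\begin{proof}
Consider $A=B\times C=D\times E$ with $C$ prime. Then $C$ is not thin, so by
Proposition~\ref{prop-nonthin} we may assume that $K_{CE}=A$. The only nonempty
$CE$-closed set is then $A$, so $K_{CE}=A$ for every choice of $o$.
By~\eqref{eq-slices}, the $D$-cylinder $K_{CD}$ is the set of points with the same
$C$-coordinate as $o$. Since $o$ is arbitrary, the $C$-coordinate is a function of the
$D$-coordinate.

Apply this with $C=P_i$ and the decomposition $Q_j\times\prod_{l\ne j}Q_l$. For each $j$,
the $P_i$-coordinate is either a function of the $Q_j$-coordinate or does not depend on
it. Since it is not constant, the first case occurs for some $j$. By symmetry, that
$Q_j$-coordinate is a function of some $P_l$-coordinate, and necessarily $l=i$. So the
two projections induce the same partition. This proves the first assertion.

It follows that an automorphism of a product of thick primes permutes the coordinates and
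applies a bijection in each of them. Holding the other coordinates fixed shows that each
of these bijections is an isomorphism. Conversely, every map of this form is an
automorphism.
\end{proof}

\section{Prime Permutation Groups and Prime Species}

\subsection{Permutation Groups and Coherent Configurations}

\begin{lem}\label{lem-groups}
Consider permutation groups on sets of cardinality at most $|I|$. Two of them are
permutation isomorphic if and only if their orbit configurations are isomorphic. The
decompositions of the orbit configuration of $G$ as a product correspond to the
decompositions of $G$ in the product action.
\end{lem}

\begin{proof}
Let $G\le\Sym(\Omega)$, and let $u$ be a tuple that contains every point. If $\sigma$ is
color-preserving, then $\sigma u=gu$ for some $g\in G$, so $\sigma=g$. Hence $G$ is the
group of color-preserving permutations of its orbit configuration. This proves the first
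assertion.

The orbit configuration of a product action is the product of the orbit configurations.
Conversely, suppose that the orbit configuration of $G$ is $B\times C$. By
Lemma~\ref{lem-preserving}, $G=G_B\times G_C$, where $G_B$ and $G_C$ are the groups of
color-preserving permutations of $B$ and $C$. The classes of tuples of $B\times C$ are
the orbits of $G_B\times G_C$. So $B$ and $C$ are the orbit configurations of $G_B$
and $G_C$.
\end{proof}

\begin{thm}\label{thm-groups}
Every permutation group, finite or infinite, with finitely many orbits on pairs is
permutation isomorphic to the product action of finitely many prime permutation groups.
These are unique up to order and permutation isomorphism. The uniqueness holds more
generally for every group $G\le\Sym(\Omega)$ with finitely many orbits and a finite
centralizer in $\Sym(\Omega)$.
\end{thm}

\begin{proof}
Choose $I$ with $|I|\ge|\Omega|$, and combine Theorem~\ref{thm-main} with
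Lemma~\ref{lem-groups} and Example~\ref{exa-shift}.
\end{proof}

Now let $|I|=2$. A finite configuration is \emph{coherent} if, for any colors $r$ and
$s$, the number of points $z$ with $(x,z)\in r$ and $(z,y)\in s$ depends only on the
color of $(x,y)$. These are the coherent configurations of~\cite{cp}. Their product is
the tensor product used there, and the two notions of isomorphism agree.

\begin{thm}\label{thm-coherent}
Every coherent configuration is a tensor product of indecomposable coherent
configurations, and these are unique up to order and isomorphism.
\end{thm}

\begin{proof}
By Theorem~\ref{thm-main}, it suffices to show that a factor of a coherent configuration
is coherent. Let $B\times C$ be coherent. Fix $c\in C$, and let $t$ be the color of
$(c,c)$. Let $r$ and $s$ be colors of $B$, and let $x,y\in B$. Consider the points $a$
such that $((x,c),a)$ has color $r\times t$ and $(a,(y,c))$ has color $s\times t$. By
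(C2), they are the points $(z,c)$ with $(x,z)\in r$ and $(z,y)\in s$. So the number of
such $z$ depends only on the color of $(x,y)$.
\end{proof}

\subsection{The Arithmetic Ring of Species}

\begin{thm}\label{thm-ring}
Under the arithmetic product, the molecular species form the free commutative monoid on
the prime molecular species. The ring of virtual species under $+$ and $\boxdot$ is the
ring of all formal power series over $\mathbb{Z}$ in the prime molecular species, and it
is a unique factorization domain. In particular, if $F_1\boxdot H=F_2\boxdot H$ and
$H\ne0$, then $F_1=F_2$.
\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{thm-groups} for finite sets, by~\eqref{eq-arith}. A
virtual species is an arbitrary formal integer combination of molecular species, that is,
of monomials in the primes, and $\boxdot$ multiplies monomials. This identifies the ring.

Cashwell and Everett~\cite{cashwell} proved that the ring of all formal power series in
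any set of variables over a domain $R$ has unique factorization, provided that
$R[[x_1,\dots,x_n]]$ has it for every $n$. This condition holds for every principal ideal
domain~\cite{samuel}, and so for $\mathbb{Z}$.
\end{proof}

\begin{rem}
Theorem~\ref{thm-ring} cannot be read off from cycle indices. Let
$\mc{E}_2=X^2/\mathfrak{S}_2$. The virtual species $2\mc{E}_2-X^2$ and $2\mc{E}_2-2X^2$
have cycle indices $p_2$ and $p_2-p_1^2$. Their arithmetic product is nonzero by the
theorem. But its cycle index is zero, because the product of a transposition with either
permutation of two points has two cycles of length two.
\end{rem}

\subsection{Labeled and Unlabeled Primes}

Call a class of finite configurations \emph{saturated} if it is closed under isomorphism,
contains the trivial configuration, has finitely many members on each finite set, and
contains $B\times C$ exactly when it contains $B$ and $C$. The coherent configurations
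form a saturated class. So do the orbit configurations of finite permutation groups, for
infinite $I$. Its thick members form a saturated class whenever a class is saturated. The
next two theorems extend Li's formulas~\cite{li} for connected graphs.

\begin{thm}\label{thm-unlabeled}
In a saturated class, let $a_n$ be the number of isomorphism classes on $n$ points, and
let $b_n$ be the number of these that are prime. Then
$$\sum_{n\ge1}\frac{a_n}{n^s}=\prod_{m\ge2}\frac{1}{(1-m^{-s})^{b_m}}.$$
If $\sum_{n\ge2}d_nn^{-s}$ is the logarithm of this series, then for $n\ge2$,
$$b_n=\sum_{m^l=n}\frac{\mu(l)}{l}\,d_m.$$
\end{thm}

\begin{proof}
By Theorem~\ref{thm-main}, the isomorphism classes correspond to the finite multisets of
primes in the class, and the number of points is multiplicative. This gives the product.
Taking logarithms gives $d_n=\sum_{m^l=n}b_m/l$, and M\"obius inversion gives the formula
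for $b_n$.
\end{proof}

\begin{thm}\label{thm-labeled}
Let $\mc{T}$ be the species of a saturated class of thick configurations, and let
$\mc{P}$ be the species of its primes. Then
$$\mc{T}=\mc{E}\langle\mc{P}\rangle\qquad\text{and}\qquad
  \mathfrak{D}(\mc{P})=\log\mathfrak{D}(\mc{T}).$$
\end{thm}

\begin{proof}
An $\mc{E}\langle\mc{P}\rangle$-structure on $U$ identifies $U$ with a product of primes,
and so defines a $\mc{T}$-structure on $U$. This assignment commutes with transport of
structures. It is surjective because every member of the class factors into primes of the
class. It is injective because, by Theorem~\ref{thm-thick}, the configuration determines
the set of partitions, and hence also the prime on the blocks of each partition. The
second identity follows from~\eqref{eq-li}.
\end{proof}

For example, Theorem~\ref{thm-labeled} applies to the species whose structures on $U$ are
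the subgroups of $\Sym(U)$ with trivial centralizer. Theorem~\ref{thm-unlabeled} applies
to all permutation groups, and so counts the generators of the ring in
Theorem~\ref{thm-ring}. Of the eleven molecular species on four points, exactly three are
not prime:
$$X^2\boxdot X^2,\qquad X^2\boxdot\mc{E}_2,\qquad\mc{E}_2\boxdot\mc{E}_2.$$
Table~\ref{t-primes} in the Appendix lists the first values. The numbers $a_n$ of
conjugacy classes of subgroups of $\mathfrak{S}_n$ are taken from~\cite{holt,vy}.

\appendix
\section{Numbers of Prime Molecular Species}

\begin{table}[ht]
\centering
\caption{\label{t-primes}The number $a_n$ of molecular species and the number $b_n$ of
prime molecular species on $n$ points, for $n\le13$.}
\begin{tabular}{rrr}
$n$ & $a_n$ & $b_n$\\ \hline
1 & 1 & 0\\
2 & 2 & 2\\
3 & 4 & 4\\
4 & 11 & 8\\
5 & 19 & 19\\
6 & 56 & 48\\
7 & 96 & 96\\
8 & 296 & 276\\
9 & 554 & 544\\
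10 & 1593 & 1555\\
11 & 3094 & 3094\\
12 & 10723 & 10583\\
13 & 20832 & 20832\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{babai}
L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, arXiv:1512.03547.

\bibitem{species-book}
F.~Bergeron, G.~Labelle, and P.~Leroux, \emph{Combinatorial Species and Tree-like
Structures}, Cambridge University Press, 1998.

\bibitem{cgm}
P.~J. Cameron, D.~A. Gewurz, and F.~Merola, \emph{Product action}, Discrete Math.
\textbf{308} (2008), 386--394.

\bibitem{cashwell}
E.~D. Cashwell and C.~J. Everett, \emph{Formal power series}, Pacific J. Math.
\textbf{13} (1963), 45--64.

\bibitem{cjt}
C.~C. Chang, B.~J\'onsson, and A.~Tarski, \emph{Refinement properties for relational
structures}, Fund. Math. \textbf{55} (1964), 249--281.

\bibitem{changjefferson}
M.~S. Chang and C.~Jefferson, \emph{Disjoint direct product decomposition of permutation
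groups}, arXiv:2004.11618.

\bibitem{cp}
G.~Chen and I.~Ponomarenko, \emph{Tensor products of coherent configurations},
arXiv:2105.10679.

\bibitem{cj}
P.~Crawley and B.~J\'onsson, \emph{Refinements for infinite direct decompositions of
algebraic systems}, Pacific J. Math. \textbf{14} (1964), 797--855.

\bibitem{ft}
P.~A. Ferguson and A.~Turull, \emph{Algebraic decompositions of commutative association
schemes}, J. Algebra \textbf{96} (1985), 211--229.

\bibitem{handbook}
R.~Hammack, W.~Imrich, and S.~Klav\v{z}ar, \emph{Handbook of Product Graphs}, 2nd ed.,
CRC Press, 2011.

\bibitem{holt}
D.~F. Holt, \emph{Enumerating subgroups of the symmetric group}, Contemp. Math.
\textbf{511} (2010), 33--37.

\bibitem{jonsson}
B.~J\'onsson, \emph{On direct decompositions of torsion-free abelian groups}, Math.
Scand. \textbf{5} (1957), 230--235.

\bibitem{li}
J.~Li, \emph{Prime graphs and exponential composition of species}, J. Combin. Theory
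Ser.~A \textbf{115} (2008), 1374--1401; arXiv:0705.0038.

\bibitem{arith}
M.~Maia and M.~M\'endez, \emph{On the arithmetic product of combinatorial species},
Discrete Math. \textbf{308} (2008), 5407--5427.

\bibitem{mckenzie}
R.~McKenzie, \emph{Cardinal multiplication of structures with a reflexive relation},
Fund. Math. \textbf{70} (1971), 59--101.

\bibitem{robinson}
D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{sabidussi}
G.~Sabidussi, \emph{Graph multiplication}, Math. Z. \textbf{72} (1960), 446--457.

\bibitem{samuel}
P.~Samuel, \emph{On unique factorization domains}, Illinois J. Math. \textbf{5} (1961),
1--17.

\bibitem{vy}
P.~Vojt\v{e}chovsk\'y and S.~Y. Yang, \emph{Enumeration of racks and quandles up to
isomorphism}, arXiv:1911.04991.

\bibitem{xu}
B.~Xu, \emph{Direct products of association schemes and tensor products of table
algebras}, Algebra Colloq. \textbf{20} (2013), 475--494.

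\bibitem{yeh}
Y.-N. Yeh, \emph{The calculus of virtual species and $\mathbb{K}$-species}, Combinatoire
\'enum\'erative, Lecture Notes in Math., vol. 1234, Springer, 1986, pp.~351--369.

\bibitem{zieschang}
P.-H. Zieschang, \emph{Theory of Association Schemes}, Springer, 2005.

\end{thebibliography}

\end{document}
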